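\documentclass[aps,prd,reprint,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}

\begin{document}

\title{Rigidity of the reheating stage under non-minimal coupling between scalar field and curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when a modification of Einstein gravity can leave the inflaton dynamics unchanged through both inflation and the subsequent oscillations. For a coupling $F(\phi)R$, it is shown that one turning point of a common solution forces $F$ to be constant on the field values visited before and after it. For damped oscillations, equality of the scale factors alone forces $F$ to be constant around the vacuum. It is also shown that an analytic Horndeski theory sharing one oscillating solution with Einstein gravity is Einstein gravity. These statements are exact. They imply that the recently proposed parametrization $F=(H/\lambda)^{2n}$ cannot describe reheating for $n\neq0$. We then classify all ghost-free couplings $F(\phi)$ that do preserve the Einstein dynamics. In the slow-roll approximation, this class obeys an optimal lower bound on the tensor amplitude. It also contains models with the central ACT values of the scalar tilt and its positive running, together with standard reheating.
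\end{abstract}

\maketitle

\section{Introduction}

The Planck, BICEP/Keck and Atacama Cosmology Telescope (ACT) data~\cite{Planck,BK,ACT} disfavour several of the simplest inflationary potentials. A non-minimal coupling between the scalar field and curvature changes the predicted spectra, but in general it also changes the expansion of the universe and the reheating stage. It is therefore natural to look for couplings that affect the perturbations only.

Fomin, Chervon, Dentsel and Mishra~\cite{FCDM} proposed the one-parameter family $F=(H/\lambda)^{2n}$ for this purpose. They chose the kinetic function and the potential so that $a(t)$ and $\phi(t)$ are those of Einstein gravity, computed the corrections to the spectra, and concluded that reheating proceeds as in the minimally coupled case. All the models they analysed have a negative running of the scalar spectral index. They left open whether other modifications with Einstein-like dynamics can give the positive running preferred by ACT.

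Such constructions rest on a well-known degeneracy. The expansion history leaves one function of a scalar-tensor theory undetermined~\cite{Boisseau,EFP}, and the freedom is larger in Horndeski theories~\cite{Kennedy,Arjona}. These reconstructions use the field as a clock, which is impossible once it oscillates. For the oscillating stage, Ema \emph{et al.}~\cite{Ema1,Ema2} showed that non-minimal couplings often produce large oscillations of $H$, and that the averaged expansion law may nevertheless be the Einstein one. Conditions under which modified gravity admits Einstein solutions with a constant scalar field were given in~\cite{MM}. To our knowledge, it has not been established which theories reproduce an oscillating Einstein solution exactly.

In the present work we answer this question for arbitrary coupling functions. The degeneracy disappears during the oscillations, so the conclusion of~\cite{FCDM} about reheating does not hold for $n\neq0$. On the field values traversed only once, the coupling is restricted by a single convexity condition. This gives the complete class of couplings $F(\phi)$ with the property sought in~\cite{FCDM}, and the class contains models with positive running.

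The paper is arranged in the following way. Section~\ref{S2} describes the reference solutions of Einstein gravity. Section~\ref{S3} proves rigidity for the coupling $F(\phi)R$, first for a common field evolution and then for a common scale factor only. Section~\ref{S4} treats Horndeski theories, including Gauss--Bonnet and derivative couplings. Section~\ref{S5} classifies the admissible couplings and derives restrictions on the power-law parametrization. Section~\ref{S6} considers the perturbation parameters, and Section~\ref{S7} summarizes the results. The reduced Horndeski Lagrangian is given in Appendix~\ref{AppA}.

\section{Oscillating solutions in Einstein gravity}\label{S2}

We use units $8\pi G=1$ and a spatially flat Friedmann--Robertson--Walker metric. A minimally coupled canonical field $\psi$ obeys
\begin{gather}
3H^2=\tfrac12\dot\psi^2+V_E(\psi),\qquad \dot H=-\tfrac12\dot\psi^2,\label{E1}\\
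\ddot\psi+3H\dot\psi+V_E'=0.\label{E2}
\end{gather}
As in~\cite{FCDM}, the background equations contain no decay products. They describe inflation and the coherent oscillations with which reheating begins.

We take $V_E$ to be smooth, with $V_E(0)=0$ and $\psi V_E'>0$ for $\psi\neq0$ on the range of the solution. The solution is assumed to be non-constant and to have $H>0$.

A zero of $\dot\psi$ is a \emph{turning point}. There $\ddot\psi\neq0$, since otherwise the solution would be constant. Hence the turning points are isolated and $H$ decreases strictly. A maximal time interval on which the field velocity does not vanish is called a \emph{pass}. Because $\dot\psi^2=6H^2-2V_E$, two passes cross a given field value with different values of $\dot\psi^2$. This is the fact on which Section~\ref{S3} is based.

We call a solution \emph{oscillating} if the field tends to zero and changes sign at arbitrarily late times. For such a solution $H\to0$, $\dot\psi\to0$, and
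\begin{equation}\label{sign}
\dot H\le0,\quad \text{with equality at arbitrarily late times.}
\end{equation}

Finally, we use the parameters $\epsilon=-\dot H/H^2$ and $\delta=-\ddot\psi/(H\dot\psi)$. They satisfy $d\epsilon/dN=2\epsilon(\epsilon-\delta)$, where $N=\ln a$.

\section{Scalar-tensor models with the Einstein dynamics}\label{S3}

Let us consider the action
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\left[\tfrac12F(\phi)R-\tfrac12\omega(\phi)(\partial\phi)^2-V(\phi)\right]
\end{equation}
with smooth $F$, $\omega$ and $V$. The gravitational equations are
\begin{gather}
3FH^2+3H\dot F=\tfrac12\omega\dot\phi^2+V,\label{ST1}\\
-2F\dot H=\omega\dot\phi^2+\ddot F-H\dot F,\label{ST2}
\end{gather}
and they imply the field equation wherever $\dot\phi\neq0$. The theory is ghost-free if
\begin{equation}\label{ghost}
F>0,\qquad {\cal K}\equiv\frac{\omega}{F}+\frac32\left(\frac{F_{,\phi}}{F}\right)^2>0.
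\end{equation}
Multiplying the action by a constant does not change the equations, so $F$ can be normalized to unity at one point.

\subsection{Common scale factor and common field evolution}

First we impose the conditions used in~\cite{FCDM}: the same $a(t)$ and $\phi(t)=\psi(t)$ solve both theories. In this subsection a prime denotes $d/d\phi$. Substituting (\ref{E1}) into (\ref{ST1})--(\ref{ST2}), we obtain
\begin{gather}
\tfrac12(F-\omega)\dot\phi^2+3HF'\dot\phi+FV_E-V=0,\label{A1}\\
(\omega-F+F'')\dot\phi^2=F'(H\dot\phi-\ddot\phi).\label{A2}
\end{gather}
By (\ref{E2}), the right-hand side of (\ref{A2}) equals $F'(4H\dot\phi+V_E')$. Eliminating $HF'\dot\phi$ between the two equations gives
\begin{equation}\label{A3}
(\omega-F+3F'')\dot\phi^2=3F'V_E'-4(FV_E-V).
\end{equation}

Suppose that the solution has a turning point $\phi_1=\phi(t_1)$. Let $I$ be the interval of field values crossed both by the pass ending at $t_1$ and by the pass beginning there. At each point of $I$, equation (\ref{A3}) holds for two different values of $\dot\phi^2$. Therefore $\omega=F-3F''$ on $I$, and (\ref{A2}) becomes
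\begin{equation}\label{A4}
2F''\dot\phi^2+F'(H\dot\phi-\ddot\phi)=0.
\end{equation}
Multiplying by $aF'/\dot\phi^2$, we find
\begin{equation}\label{A5}
\frac{d}{dt}\left(\frac{aF'^2}{\dot\phi}\right)=0
\end{equation}
on either pass, as long as $\phi\in I$.

At $t=t_1$, equation (\ref{A2}) gives $F'(\phi_1)=0$. Hence $F'=O\big((t-t_1)^2\big)$, whereas $\dot\phi$ has a simple zero. The constant in (\ref{A5}) is therefore zero, and $F'=0$ on $I$. Equations (\ref{A1}) and (\ref{A2}) then fix $\omega$ and $V$. Thus, we have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{If theory (\ref{action}) and Einstein gravity share a solution $a(t),\phi(t)$ with a turning point, then $F=\omega=F_0$ and $V=F_0V_E$, with $F_0$ constant, on all field values crossed by both adjacent passes.}
\medskip

Only one turning point is needed, and conditions (\ref{ghost}) were not used.

Let us apply this to the parametrization
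\begin{equation}\label{PL}
F=(H/\lambda)^{2n}.
\end{equation}
In~\cite{FCDM} the field equation is verified with $F$, $\omega$ and $V$ regarded as functions of time. This is valid on a single pass. When the field returns to a previous value, however, $H$ is smaller, so (\ref{PL}) is not a function of $\phi$ unless $n=0$. By Result~1, no other non-constant function can replace it there.

Allowing multivalued functions does not help. Equations (\ref{ST2}) and (\ref{PL}) give exactly
\begin{equation}\label{PLghost}
{\cal K}=1-n+n(1+n)\epsilon-2n\delta .
\end{equation}
The parameter $\delta$ has a simple pole at a turning point. For any $n\neq0$ the scalar is therefore a ghost on one side of every turning point.

\subsection{Common scale factor only}

The condition $\phi=\psi$ could be regarded as too strong, since the two fields might oscillate with different profiles or phases. We now drop it and assume (\ref{ghost}) instead.

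Let us introduce the field $\chi$ by $d\chi=F\sqrt{\cal K}\,d\phi$. In this subsection a prime on a function of $\chi$ denotes $d/d\chi$. We define
\begin{gather}
p=\dot\chi,\qquad \beta=\frac{F'}{2F},\qquad U=\frac{V}{F^2},\qquad W=FU,\nonumber\\
Q=F^3U',\qquad A=\frac{1}{2F^2}+\beta'-\beta^2 .
\end{gather}
In terms of $\chi$ the kinetic function is $F^{-1}-6F\beta^2$. The field equation and (\ref{ST1})--(\ref{ST2}) become
\begin{gather}
\dot p+3Hp+Q=0,\label{B0}\\
3(H+\beta p)^2=\frac{p^2}{2F^2}+W,\label{B1}\\
\dot H=-Ap^2+4\beta Hp+\beta Q.\label{B2}
\end{gather}
The last two equations also give
\begin{equation}\label{B3}
3H^2+\dot H=W+\beta Q-2\beta Hp-(\beta'+2\beta^2)p^2 .
\end{equation}

We place the vacuum at $\chi=0$, set $F(0)=1$, and assume that for some constant $C$
\begin{equation}\label{vac}
U(0)=0,\qquad 0<U\le C\chi U'\quad\text{for small }\chi\neq0.
\end{equation}
This holds for every zero-energy minimum of finite order. Suppose that $\chi(t)$ is oscillating and that its scale factor coincides, for $t\ge t_0$, with that of an oscillating Einstein solution $\psi(t)$. No relation between $\chi$ and $\psi$, or between $V$ and $V_E$, is assumed.

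\subsubsection{The coupling at the vacuum}

At late times $\chi$ has turning points on both sides of the vacuum. It crosses $\chi=0$ in both directions, with $p\neq0$ by (\ref{B1}) and $H>0$. We compare (\ref{B2}) with (\ref{sign}) and write $\xi=\beta'(0)$.

(i) Let $\beta(0)\neq0$, or let $\beta(0)=0$ and $\xi>0$. Since $Q$ has the sign of $\chi$, we have $\beta Q>0$ on at least one side of the vacuum. At the late turning points on that side $\dot H=\beta Q>0$, which is impossible.

In the remaining cases $\beta(0)=0$ and $A(0)=\frac12+\xi$.

(ii) Let $\xi<-\frac12$. Then $\dot H=-A(0)p^2>0$ at $\chi=0$, which is impossible.

(iii) Let $\xi=-\frac12$. Then $\dot H=0$ at $\chi=0$, and (\ref{sign}) requires $\ddot H=0$ there. Differentiating (\ref{B2}), we obtain at $\chi=0$
\begin{equation}
\ddot H=-p^2\left[A'(0)p+2H\right].
\end{equation}
This is negative on the crossings with $A'(0)p\ge0$, which is again a contradiction.

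(iv) Let $-\frac12<\xi<0$. Near the vacuum $A\ge c$ and, by (\ref{vac}), $-\beta Q\ge cW$ for some $c>0$. Equation (\ref{B1}) gives $4|Hp|\le C_1(p^2+W)$ with a constant $C_1$. Hence
\begin{equation}
\dot H\le-\left(c-C_1|\beta|\right)(p^2+W)<0
\end{equation}
at all sufficiently late times, in contradiction with (\ref{sign}).

Therefore,
\begin{equation}\label{jet}
\beta(0)=\beta'(0)=0.
\end{equation}

\subsubsection{Continuation away from the vacuum}

Let $I\ni0$ be an open interval crossed by three passes of $\chi$. On the $j$-th of them, $H_j$, $p_j\neq0$ and $\psi_j$ are smooth functions of $\chi\in I$. Equations (\ref{E1}) read
\begin{equation}\label{B4}
V_E(\psi_j)=3H_j^2+\dot H_j,\qquad p_j^2\,\psi_j'^2=-2\dot H_j .
\end{equation}
At $\chi=0$, relations (\ref{B2}), (\ref{B3}) and (\ref{jet}) give $V_E(\psi_j)=0$ and $\psi_j'^2=1$. Thus $\psi_j(0)=0$ and $\psi_j'(0)=\pm1$. Two of the three passes have the same sign. We label them $j=1,2$ and make this sign positive, replacing $\psi$ by $-\psi$ if necessary.

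Let $I_0$ be the largest subinterval of $I$ containing $0$ on which
\begin{equation}\label{I0}
\beta=\beta'=0,\qquad \psi_1=\psi_2=\chi,\qquad \psi_1'=\psi_2'=1.
\end{equation}
It is closed in $I$, although it might be a single point. Take $\chi_0\in I_0$ and put $\Delta=|\beta|+|\beta'|$. In a neighbourhood of $\chi_0$, equation (\ref{B2}) and the second relation in (\ref{B4}) give
\begin{equation}\label{B5}
\psi_j'=F^{-1}+O(\Delta).
\end{equation}
Differentiating the first relation in (\ref{B4}) and using (\ref{B3}) and (\ref{B5}), we obtain
\begin{equation}
F^{-1}V_E'(\psi_j)=W'-\beta''p_j^2+O(\Delta).
\end{equation}
The unknown potential $W$ cancels in the difference between the two passes:
\begin{equation}\label{B6}
(p_2^2-p_1^2)\beta''=\frac{V_E'(\psi_1)-V_E'(\psi_2)}{F}+O(\Delta).
\end{equation}

At $\chi_0$ we have $p_j^2=6H_j^2-2W$. Since $H$ is positive and strictly decreasing, $p_1^2\neq p_2^2$ near $\chi_0$. Also, $V_E'$ is locally Lipschitz. Equations (\ref{B5}) and (\ref{B6}) then show that the vector $Z=(\beta,\beta',\psi_1-\psi_2)$ satisfies
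\begin{equation}
|Z'|\le C_2|Z|,\qquad Z(\chi_0)=0,
\end{equation}
with a constant $C_2$. By the Gr\"onwall inequality, $Z=0$ near $\chi_0$. There $F=1$, and (\ref{B5}) gives $\psi_j'=1$, so (\ref{I0}) holds near $\chi_0$. Hence $I_0$ is also open, and $I_0=I$. Finally, (\ref{B3}) and (\ref{B4}) give $V=V_E(\chi)$ on $I$. Thus, we arrive at the following statement.

\medskip\noindent\textbf{Result 2.} \emph{Let a ghost-free theory (\ref{action}) with a vacuum (\ref{vac}) have an oscillating solution whose scale factor is that of an oscillating Einstein solution. On every open interval that contains the vacuum and is crossed by three passes, the theory is Einstein gravity with the potential $V_E$, up to a field redefinition and the normalization of the action. If $F$ is analytic, it is constant everywhere.}
\medskip

Such intervals always exist, because infinitely many passes cross the vacuum.

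The mismatch excluded by Result~2 need not decay with time. For $F\simeq1+\xi\chi^2$ and a quadratic minimum, (\ref{B1})--(\ref{B2}) give $\epsilon=-3\beta Q/W\to-6\xi$ at the turning points, whereas Einstein gravity gives $\epsilon=0$.

\section{Horndeski models with the Einstein dynamics}\label{S4}

Couplings that depend on $X=-\frac12(\partial\phi)^2$ can distinguish different passes, so the arguments above do not apply to them. We now consider the general Horndeski theory~\cite{Horndeski,KYY} with functions $G_2,\dots,G_5$ of $(\phi,X)$, together with a Gauss--Bonnet coupling $f(\phi)$. We assume that these functions and $V_E$ are real-analytic near $\phi=X=0$, and that $G_4(0,0)>0$. Suppose that an oscillating Einstein solution $a(t)$, $\phi(t)=\psi(t)$ solves this theory at late times.

In this section $p=\dot\phi$. The background equations follow from a reduced Lagrangian $a^3L$~\cite{Ema2}, where
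\begin{equation}
L=\sum_{i=0}^{3}L_i(\phi,p)H^i .
\end{equation}
The coefficients are listed in Appendix~\ref{AppA}. They are analytic, and $L_1$ and $L_3$ are odd in $p$. The two gravitational equations can be written as
\begin{equation}\label{H1}
L=p\,L_{,p}+HL_{,H},\qquad \frac{d}{dt}L_{,H}=3p\,L_{,p}.
\end{equation}
They are linear in $L$, and the solution also satisfies them for $L_E=-3H^2+\frac12p^2-V_E$. Hence it satisfies them for
\begin{equation}
M=L-cL_E=\sum_{i=0}^3M_iH^i,\qquad c=\partial_p^2L_0(0,0).
\end{equation}
Our aim is to show that all $M_i$ vanish.

\subsection{From one trajectory to the phase plane}

On the phase plane of Einstein gravity,
\begin{equation}\label{sheet}
H=\sqrt{\tfrac13\left(\tfrac12p^2+V_E\right)},\qquad \dot p=\Phi\equiv-V_E'-3Hp .
\end{equation}
Since $H^2$ is analytic, any polynomial in $H$ with analytic coefficients reduces to $u_0+Hu_1$, with $u_0$ and $u_1$ analytic in $(\phi,p)$. Suppose that such an expression vanishes on the late part of the trajectory.

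Between consecutive zeros of $\phi$, the ratio $p/\phi$ runs from $+\infty$ to $-\infty$. The trajectory therefore meets both halves of each line $p=\kappa\phi$, $\kappa\neq0$, at points that accumulate at the origin. On this line $H=|\phi|\,h(\phi)$, with $h$ analytic and positive. Each of the analytic functions $u_0\pm\phi hu_1$ has zeros accumulating at $\phi=0$, and so vanishes identically. Since $\kappa$ is arbitrary, near the origin
\begin{equation}\label{lemma}
u_0+Hu_1=0\ \text{on the trajectory}\ \Longrightarrow\ u_0=u_1=0 .
\end{equation}

\subsection{A first integral}

Let $\Pi$ and $J$ be the functions of $(\phi,p)$ obtained by inserting (\ref{sheet}) into $M_{,p}$ and $M_{,H}$. Let ${\cal D}=p\,\partial_\phi+\Phi\,\partial_p$ be the time derivative along the Einstein flow. Then $\partial_pH=p/(6H)$ and ${\cal D}H=-\frac12p^2$. By (\ref{lemma}), equations (\ref{H1}) for $M$ hold in a whole punctured neighbourhood of the origin:
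\begin{equation}\label{H2}
M=p\,\Pi+HJ,\qquad {\cal D}J=3p\,\Pi .
\end{equation}

We differentiate the first equation with respect to $p$. The left-hand side gives $\Pi+J\partial_pH$. Inserting the outcome into the second equation and writing $w=\partial_p\Pi/H$, we obtain
\begin{equation}\label{H3}
\partial_pJ=-pw,\qquad \partial_\phi J=3\Pi+\Phi w .
\end{equation}
Equality of the mixed derivatives of $J$ requires
\begin{equation}
{\cal D}w=-(3H+\partial_p\Phi)\,w=\frac{p^2}{2H}\,w .
\end{equation}
Therefore
\begin{equation}\label{H4}
{\cal D}(\partial_p\Pi)={\cal D}(Hw)=0 .
\end{equation}
This is Liouville's theorem for the two Lagrangians. A related uniqueness question, for the conserved measure of a massive minimally coupled field, was studied in~\cite{RC}.

The first integral is $\partial_p\Pi=M_{,pp}+M_{,pH}\,p/(6H)$. At the turning points the second term vanishes, and the first tends to $\partial_p^2M_0(0,0)=0$. Hence $\partial_p\Pi=0$ on the trajectory. Applying (\ref{lemma}) to $H\partial_p\Pi$, we conclude that $w=0$ near the origin.

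By (\ref{H3}), $J$ is then a function $j(\phi)$ of the field only. This function is analytic, as is seen by evaluating $J$ at a fixed small $p\neq0$. Thus
\begin{equation}
\left[M_1+3H^2M_3-j(\phi)\right]+2HM_2=0 .
\end{equation}
From (\ref{lemma}) we obtain $M_2=0$ and $M_1+3H^2M_3=j(\phi)$. The left-hand side of the last equation is odd in $p$, so $j=0$. Equations (\ref{H2}) now give $\Pi=0$ and $M=0$ on (\ref{sheet}). Using (\ref{lemma}) once more, we find $M_0=0$ and $M_1+H^2M_3=0$. Hence $M_1=M_3=0$, and
\begin{equation}\label{H5}
L=cL_E .
\end{equation}

\subsection{The covariant action}

By (\ref{L3}), the condition $L_3=0$ means $XG_{5X}=4f_{,\phi}$. Setting $X=0$ gives $f_{,\phi}=0$, and then $G_{5X}=0$. A function $G_5(\phi)$ can be absorbed into $G_2$, $G_3$ and $G_4$ by integration by parts, which preserves analyticity. We may therefore set $G_5=0$ and apply (\ref{H5}) to the resulting functions.

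The condition $L_2=-3c$ becomes $G_4-2XG_{4X}=c/2$. Its only analytic solution is $G_4=c/2$, so $c>0$. Next, $L_1=0$ gives $G_{3X}=0$. The term $-G_3(\phi)\Box\phi$ is equivalent to $-2XG_{3\phi}$, and the condition on $L_0$ is $G_2-2XG_{3\phi}=c(X-V_E)$. Thus, the following result holds.

\medskip\noindent\textbf{Result 3.} \emph{An analytic Horndeski theory, possibly with a Gauss--Bonnet coupling, that shares one oscillating solution $a(t),\phi(t)$ with Einstein gravity has the Einstein action with the potential $V_E$, up to a constant factor and a total derivative.}
\medskip

If the functions are analytic on a connected domain that includes the inflationary region, inflation is not modified either. Analyticity cannot be replaced by smoothness here, since $G_2$ can be changed in a small region of the $(\phi,X)$ plane that the trajectory does not meet.

\section{Couplings compatible with the Einstein reheating}\label{S5}

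\subsection{Classification of the coupling functions}

We return to action (\ref{action}) and fix an inflationary Einstein solution that ends in oscillations. The field initially decreases, and its first two turning points are $\phi_1<0<\phi_2$. We assume that it starts above $\phi_2$, and denote by $t_c$ the first time at which $\phi=\phi_2$. Since $V_E=3H^2$ at the turning points, the field stays in $[\phi_1,\phi_2]$ for $t\ge t_c$. By Result~1, any theory with this solution has $F=\omega=1$ and $V=V_E$ on that interval, after normalization.

For the remaining field values we use the conformal time $\eta$ and the inverse scale factor of the Einstein frame,
\begin{equation}
Y=\frac{1}{a\sqrt F}.
\end{equation}
Differentiating twice and using (\ref{ST2}), we obtain
\begin{gather}
\tilde H\equiv-Y_{,\eta}=\frac{1}{\sqrt F}\left(H+\frac{\dot F}{2F}\right),\label{Y1}\\
Y_{,\eta\eta}=\tfrac12a^2{\cal K}\dot\phi^2\,Y .\label{Y2}
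\end{gather}
Here $\tilde H$ is the Hubble parameter of the Einstein frame, and (\ref{Y2}) is the usual Raychaudhuri equation in that frame. On the first pass, the absence of ghosts is thus equivalent to $Y_{,\eta\eta}>0$.

Conversely, let $Y$ be smooth, with $Y_{,\eta\eta}>0$ for $\eta\le\eta_c$ and $Y=1/a$ for $\eta\ge\eta_c$. Convexity implies $\tilde H>0$ and $Y>0$ for $\eta\le\eta_c$. We define
\begin{gather}
F=(aY)^{-2},\qquad \omega=\frac{H\dot F-2F\dot H-\ddot F}{\dot\phi^2},\label{rec1}\\
V=3FH^2+3H\dot F-\tfrac12\omega\dot\phi^2 .\label{rec2}
\end{gather}
Since $\phi(t)$ is invertible on the first pass, these are smooth functions of $\phi$. They solve (\ref{ST1})--(\ref{ST2}), satisfy (\ref{ghost}), and join the Einstein functions smoothly at $\phi_2$. Thus, we obtain the complete classification.

\medskip\noindent\textbf{Result 4.} \emph{On the range of the reference solution, the normalized ghost-free theories (\ref{action}) that admit this solution at all times correspond one-to-one, through (\ref{rec1})--(\ref{rec2}), to the smooth functions $Y(\eta)$ with $Y_{,\eta\eta}>0$ for $\eta\le\eta_c$ and $Y=1/a$ for $\eta\ge\eta_c$.}
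\medskip

In particular, the interval in Result~1 cannot be enlarged.

Let us choose $t_m\le t_c$ and take $Y=1/a$ for all $t\ge t_m$. The action is then exactly the Einstein action for $\phi\le\phi(t_m)$. As long as the field remains in this region, reheating is the same as in the reference model for any choice of matter couplings.

Suppose that a ghost-free coupling, such as (\ref{PL}), is prescribed for $t\le t_b<t_m$. A convex continuation to $Y=1/a$ at $t_m$ requires
\begin{equation}\label{chord}
\tilde H_b>\frac{Y_b-Y_m}{\eta_m-\eta_b}>H_m ,
\end{equation}
where $Y_m=1/a_m$. This condition is also sufficient. Indeed, we need a positive function $Y_{,\eta\eta}$ on $[\eta_b,\eta_m]$ that continues the given ones smoothly and has the moments
\begin{gather}
\int Y_{,\eta\eta}\,d\eta=\tilde H_b-H_m,\nonumber\\
\int(\eta-\eta_b)Y_{,\eta\eta}\,d\eta=Y_b-Y_m-H_m(\eta_m-\eta_b).
\end{gather}
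Condition (\ref{chord}) says that the total weight is positive and that its centre lies inside the interval. One takes a positive smooth continuation with a sufficiently small integral, and adds a smooth bump with the remaining weight and centre.

\subsection{Restrictions on the power-law parametrization}

By convexity, $\tilde H>H_m$ for all $t<t_m$. In the slow-roll approximation ${\cal P}_T=2\tilde H_*^2/\pi^2$, where the asterisk marks the crossing of the Hubble radius. Hence
\begin{equation}\label{PT}
\frac{{\cal P}_T}{{\cal P}_{T(E)}}>\left(\frac{H_m}{H_*}\right)^2
\end{equation}
for every admissible coupling, where ${\cal P}_{T(E)}$ is the spectrum of the reference model. The bound is optimal, as it is approached when $Y$ is close to its tangent at $\eta_m$.

In~\cite{FCDM} the constant $\lambda$ is fixed by equating the scalar amplitudes of the two theories, which gives $F_*=(1-n)^{-1}$. From (\ref{Y1}) we then obtain
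\begin{equation}\label{nbound}
(1-n)(1-n\epsilon_*)^2>(H_m/H_*)^2 .
\end{equation}

Let Einstein gravity be restored by the end of inflation, $t_m=t_e$. We use the relations $\delta(\epsilon)$ of~\cite{FCDM} up to $\epsilon=1$, as is done there, so that
\begin{equation}
\ln\frac{H_*}{H_e}=\int_{\epsilon_*}^1\frac{d\epsilon}{2(\epsilon-\delta)} .
\end{equation}
For the second-order models, $\delta=-s\sqrt\epsilon$, this gives $H_e/H_*=(s+\sqrt{\epsilon_*})/(s+1)$. For $\sqrt{\epsilon_*}\ll\min(1,s)$, condition (\ref{nbound}) becomes
\begin{equation}
n\lesssim\frac{1+2s}{(1+s)^2}.
\end{equation}
The right-hand side is $0.71$ for the Starobinsky value $s=2/\sqrt3$ and $0.17$ for $s=10$.

For the first-order models, $\delta=s\epsilon+b$, we find
\begin{equation}
\left(\frac{H_e}{H_*}\right)^2=\left[\frac{(1-s)\epsilon_*-b}{1-s-b}\right]^{1/(1-s)} .
\end{equation}
The two benchmarks of~\cite{FCDM} have $s=-2.8$ and $(b,\epsilon_*)=(-0.014,\,0.0010)$ or $(-0.004,\,0.0019)$. They give $n\lesssim0.76$ and $n\lesssim0.78$. The value $n=0.9$ considered there is thus incompatible with a return to Einstein gravity by the end of inflation.

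These limits on $n$ depend on the calibration $F_*=(1-n)^{-1}$. The bound (\ref{PT}) does not.

\section{Parameters of cosmological perturbations}\label{S6}

The constraints to be met, as collected in~\cite{FCDM} from~\cite{Planck,BK,ACT}, are $A_S\simeq2.1\times10^{-9}$, $r<0.036$, and
\begin{equation}\label{ACT}
n_S=0.9743\pm0.0034,\quad \alpha_S=0.0062\pm0.0052 .
\end{equation}
The curvature and tensor perturbations do not depend on the conformal frame~\cite{MS}. They are those of a canonical field in a universe with the scale factor $1/Y$. In particular, $n_T=-r/8$ holds at leading order for all couplings of Result~4 (see also~\cite{KYY}), and is not special to (\ref{PL}).

Let ${\cal N}=-\ln Y$. We choose any smooth positive function $\tilde\epsilon({\cal N})$ on ${\cal N}\le N_m$ that joins the reference function $\epsilon(N)$ smoothly at $N_m$, and set
\begin{gather}
\tilde H({\cal N})=H_m\exp\int_{\cal N}^{N_m}\tilde\epsilon\,d{\cal N}',\nonumber\\
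\eta({\cal N})=\eta_m-\int_{\cal N}^{N_m}\frac{e^{-{\cal N}'}}{\tilde H}\,d{\cal N}' .\label{quad}
\end{gather}
Then $Y=e^{-{\cal N}}$ obeys $Y_{,\eta}=-\tilde H$ and $Y_{,\eta\eta}=\tilde\epsilon\tilde H^2/Y>0$. By Result~4, it defines an admissible theory as far back in $\eta$ as the reference solution extends. Thus, the first slow-roll parameter of the Einstein frame can be prescribed freely, and the reconstruction from a given spectrum~\cite{HB} can be carried out for any reference potential.

Around the pivot scale we take
\begin{equation}\label{gauss}
\tilde\epsilon=g(x)\equiv\tilde\epsilon_*\exp\left(\mu x-\tfrac12\nu x^2\right),\qquad x={\cal N}-{\cal N}_* .
\end{equation}
At $x=0$ the Hubble flow parameters satisfy $\epsilon_1=\tilde\epsilon_*$, $\epsilon_2=\mu$ and $\epsilon_2\epsilon_3=-\nu$. The second-order slow-roll formulas~\cite{SL,STG} give
\begin{align}
n_S-1&\simeq-2\tilde\epsilon_*-\mu-2\tilde\epsilon_*^2-(2C_0+3)\tilde\epsilon_*\mu+C_0\nu,\nonumber\\
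\alpha_S&\simeq\nu-2\tilde\epsilon_*\mu,\qquad r\simeq16\tilde\epsilon_*(1+C_0\mu),
\end{align}
where $C_0=\gamma_E+\ln2-2\simeq-0.7296$. For
\begin{equation}
\tilde\epsilon_*=6.3\times10^{-4},\quad \mu=0.0199,\quad \nu=0.0062
\end{equation}
we obtain
\begin{equation}
n_S\simeq0.9743,\qquad \alpha_S\simeq0.0062,\qquad r\simeq0.010 .
\end{equation}
The leading neglected terms are of order $\mu\nu\sim10^{-4}$ in $n_S$ and $\nu^2\sim4\times10^{-5}$ in $\alpha_S$, well below the errors in (\ref{ACT}). The amplitude $A_S$ is fixed by rescaling $V_E$, which leaves $\epsilon(N)$ unchanged.

It remains to join (\ref{gauss}) to the reference solution. We put ${\cal N}_*=N_e-\Delta N$, where $\Delta N$ is the value required by standard reheating, and set
\begin{equation}
\tilde\epsilon=g^{1-\theta}\epsilon^{\theta}.
\end{equation}
Here $\epsilon$ is evaluated at $N={\cal N}$, and $\theta(x)$ is a smooth monotonic step from $0$ at $x=10$ to $1$ at $x=30$.

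As an example, let $V_E=\frac12m^2\phi^2$ and $\Delta N=55$, so that $\epsilon\simeq(111-2x)^{-1}$. On $0\le x\le30$ we have $g<\epsilon$, and therefore
\begin{equation}
7\times10^{-5}\le\tilde\epsilon\le0.02,\qquad \frac{d\ln\tilde\epsilon}{dx}\ge\mu-30\nu\simeq-0.17 .
\end{equation}
There is no ultra-slow-roll stage, and the perturbations at the pivot scale freeze as usual. The coupling is moderate: $F_*\simeq(H_*/\tilde H_*)^2$ lies between $1$ and about $111/51\simeq2.2$. The functions $a(t)$ and $\phi(t)$ are exactly those of quadratic inflation, and the last $25$ e-folds and reheating are governed by the Einstein action.

Thus, the central values in (\ref{ACT}) are compatible with exact Einstein dynamics and standard reheating. For comparison, the models of~\cite{FCDM} have $\alpha_S\sim-10^{-4}$, and the second-order ones need $69<\Delta N<90$ to fit the ACT tilt. Positive running itself is not new; a recent model with $\alpha_S\simeq4\times10^{-4}$ is given in~\cite{OO}. What is shown here is that it can be obtained without changing the background of a prescribed model.

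\section{Conclusion}\label{S7}

We have studied which modifications of gravity preserve the Einstein dynamics of an inflaton that ends in oscillations. For the coupling $F(\phi)R$, one turning point of a common solution forces minimal coupling on the field values visited twice. For damped oscillations, a common scale factor is enough to force it around the vacuum. Among analytic Horndeski theories, a common oscillating solution leaves only Einstein gravity. None of these statements uses slow roll or averaging over oscillations.

Consequently, the power-law parametrization of~\cite{FCDM} can describe the inflationary stage, but it must be switched off before the oscillations. Condition (\ref{chord}) determines exactly when this can be done without ghosts. The couplings that preserve the Einstein dynamics at all times are classified by convex functions of conformal time. In the slow-roll approximation they obey the bound (\ref{PT}) and include models with the positive running preferred by ACT.

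The results have three limitations. The rigidity statements concern exact equality of homogeneous solutions before the decay products matter, and they do not exclude approximate agreement. The non-trivial admissible couplings are necessarily non-analytic, and those of Section~\ref{S6} are designed to fit the data, with no microscopic origin proposed. Finally, we have compared modified theories only with Einstein gravity. Whether the oscillating expansion history distinguishes any two non-minimally coupled theories remains open.

\appendix
\section{Reduced Lagrangian of the Horndeski theory}\label{AppA}

We use the conventions of~\cite{KYY}. With $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$ and the Gauss--Bonnet invariant ${\cal G}$, the Lagrangian is
\begin{align}
{\cal L}={}&G_2-G_3\Box\phi+G_4R+G_{4X}\left[(\Box\phi)^2-\phi_{\mu\nu}\phi^{\mu\nu}\right]\nonumber\\
&+G_5G^{\mu\nu}\phi_{\mu\nu}+f{\cal G}-\tfrac16G_{5X}\big[(\Box\phi)^3\nonumber\\
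&-3\Box\phi\,\phi_{\mu\nu}\phi^{\mu\nu}+2\phi_\mu{}^\nu\phi_\nu{}^\rho\phi_\rho{}^\mu\big].
\end{align}
On the background, $X=\frac12p^2$. After integration by parts, the coefficients of the reduced Lagrangian are
\begin{align}
L_0&=G_2-p\int_0^pG_{3\phi}\,dp',\\
L_1&=-6pG_{4\phi}+6\int_0^pXG_{3X}\,dp',\\
L_2&=-6\left(G_4-2XG_{4X}+XG_{5\phi}\right),\\
L_3&=2p\left(XG_{5X}-4f_{,\phi}\right).\label{L3}
\end{align}
The integrals are taken at fixed $\phi$, with $X=\frac12p'^2$ in the integrands. The combinations
\begin{equation}
{\cal E}=pL_{,p}+HL_{,H}-L,\quad {\cal P}=L-HL_{,H}-\tfrac13\frac{d}{dt}L_{,H}
\end{equation}
reproduce the sums of the terms in Eqs.~(3.2)--(3.5) and (3.7)--(3.10) of~\cite{KYY}, together with the Gauss--Bonnet terms in its Eqs.~(A.13)--(A.14). The equations ${\cal E}={\cal P}=0$ are equivalent to (\ref{H1}).

\begin{thebibliography}{99}

\bibitem{Planck} Y.~Akrami \emph{et al.} (Planck), Astron. Astrophys. \textbf{641}, A10 (2020).

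\bibitem{BK} P.~A.~R.~Ade \emph{et al.} (BICEP/Keck), Phys. Rev. Lett. \textbf{127}, 151301 (2021).

\bibitem{ACT} T.~Louis \emph{et al.} (ACT), arXiv:2503.14452; E.~Calabrese \emph{et al.} (ACT), arXiv:2503.14454.

\bibitem{FCDM} I.~V.~Fomin, S.~V.~Chervon, E.~S.~Dentsel and B.~Mishra, \emph{Corrections to inflationary models induced by non-minimal coupling between scalar field and curvature}, arXiv:2607.10679.

\bibitem{Boisseau} B.~Boisseau, G.~Esposito-Far\`ese, D.~Polarski and A.~A.~Starobinsky, Phys. Rev. Lett. \textbf{85}, 2236 (2000).

\bibitem{EFP} G.~Esposito-Far\`ese and D.~Polarski, Phys. Rev. D \textbf{63}, 063504 (2001).

\bibitem{Kennedy} J.~Kennedy, L.~Lombriser and A.~Taylor, \emph{Reconstructing Horndeski models from the effective field theory of dark energy}, arXiv:1705.09290.

\bibitem{Arjona} R.~Arjona, W.~Cardona and S.~Nesseris, \emph{Designing Horndeski and the effective fluid approach}, arXiv:1904.06294.

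\bibitem{Ema1} Y.~Ema, R.~Jinno, K.~Mukaida and K.~Nakayama, \emph{Gravitational effects on inflaton decay}, arXiv:1502.02475.

\bibitem{Ema2} Y.~Ema, R.~Jinno, K.~Mukaida and K.~Nakayama, \emph{On adiabatic invariant in generalized Galileon theories}, arXiv:1505.04670.

\bibitem{MM} H.~Motohashi and M.~Minamitsuji, \emph{General Relativity solutions in modified gravity}, arXiv:1804.01731.

\bibitem{Horndeski} G.~W.~Horndeski, Int. J. Theor. Phys. \textbf{10}, 363 (1974).

\bibitem{KYY} T.~Kobayashi, M.~Yamaguchi and J.~Yokoyama, Prog. Theor. Phys. \textbf{126}, 511 (2011), arXiv:1105.5723.

\bibitem{RC} G.~N.~Remmen and S.~M.~Carroll, \emph{Attractor solutions in scalar-field cosmology}, arXiv:1309.2611.

\bibitem{MS} N.~Makino and M.~Sasaki, Prog. Theor. Phys. \textbf{86}, 103 (1991).

\bibitem{HB} H.~M.~Hodges and G.~R.~Blumenthal, Phys. Rev. D \textbf{42}, 3329 (1990).

\bibitem{SL} E.~D.~Stewart and D.~H.~Lyth, Phys. Lett. B \textbf{302}, 171 (1993).

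\bibitem{STG} D.~J.~Schwarz, C.~A.~Terrero-Escalante and A.~A.~Garc\'ia, Phys. Lett. B \textbf{517}, 243 (2001), arXiv:astro-ph/0106020.

\bibitem{OO} S.~D.~Odintsov and V.~K.~Oikonomou, \emph{ACT data and positive running of the spectral index for scalar theory and modified gravity}, arXiv:2605.17813.

\end{thebibliography}

\end{document}
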